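\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=24truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mainthm}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mz}{\M_{\Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
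\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\title{Integral quasimodular forms and products of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every modular form of level one is a rational combination of products of at most two Eisenstein series. We prove a version of this theorem over the integers and in every level. Apart from the necessary exclusion of weight one cusp forms and their derivatives, every quasimodular form on $\Gamma_1(N)$ with integer coefficients is an integer combination of products of at most two integral Eisenstein series of mixed weight and higher level. In level one, Eisenstein series of level one suffice if six factors are allowed, and two factors do not suffice. The integral spanning conjecture of Bachmann and Yu for Schur MacMahon series is a consequence.
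\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about writing modular forms as polynomials in Eisenstein series without using denominators. We show that this can be done with polynomials whose degree is bounded independently of the weight.

Put $q=e^{2\pi i\tau}$ and $D=q\frac{d}{dq}$, and let $E_k$ be the level one Eisenstein series of weight $k$ with constant term $1$. We consider the ring of quasimodular forms \cite{KZ} and its subring of integral forms,
\[
  \M=\Q[E_2,E_4,E_6],\qquad \Mz=\M\cap\Z[[q]].
\]
Different weights may be mixed. Therefore every congruence $f\equiv f'\pmod m$ between integral forms gives an element $(f-f')/m$ of $\Mz$, as in Katz's ring of divided congruences \cite{Ka}. Little is known about explicit generators of $\Mz$, and the lack of an explicit integral basis is an obstacle in Craig's work on Sturm bounds \cite{Cr}. Bachmann and Yu \cite{BY} conjectured that $\Mz$ is generated as a ring by MacMahon's series
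\[
  A_r=\sum_{0<m_1<\dots<m_r}\ \prod_{j=1}^r\frac{q^{m_j}}{(1-q^{m_j})^2}\qquad(r\geq1),
\]
and verified this up to weight $16$.

Over $\Q$ much more is known. By the method of Rankin \cite{Ra}, modular forms of level one are spanned by products of at most two Eisenstein series, see Kohnen--Zagier \cite{KoZ}. An elementary proof was recently found by Bachmann and van Ittersum \cite{BvI}. There are extensions to higher level by Borisov--Gunnells \cite{BG1,BG2}, Khuri-Makdisi \cite{Kh}, Dickson--Neururer \cite{DN} and Raum--Xia \cite{RX}. These are results about vector spaces over a field of characteristic zero, and the identities they provide have denominators. For example,
\[
  \Delta=\frac{691}{762048}\bigl(E_{12}-E_6^2\bigr).
\]
For $\Delta$ there is also an identity without denominators, namely Niebur's formula \cite{Ni}
\begin{equation}\label{eq:niebur}
  \Delta=D^4A_1-24\bigl(A_1\,D^4A_1-16\,DA_1\,D^3A_1+18\,(D^2A_1)^2\bigr).
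\end{equation}
We will see that identities of the second kind exist in general.

A function $\psi$ on $\Z^2$ is a \emph{quasi-polynomial of period $N$} if it is given by a polynomial on each coset of $N\Z^2$. Its \emph{bracket} is the divisor sum
\begin{equation}\label{eq:bracket}
  [\psi]:=\sum_{m,d\geq1}\bigl(\psi(m,d)-\psi(-m,-d)\bigr)\,q^{md}.
\end{equation}
Up to a constant, this is a linear combination of Eisenstein series of various weights and of their derivatives. The brackets of integer-valued $\psi$ are our \emph{integral Eisenstein series}. For instance, $D^jA_1=\bigl[m^jd^j\binom{d+1}{2}\bigr]$. We define
\[
  \cL_r(N):=\bigl\langle\,[\psi_1]\cdots[\psi_j]\ \big|\ 0\leq j\leq r,\ \psi_i:\Z^2\to\Z\text{ quasi-polynomials of period }N\,\bigr\rangle_\Z\subseteq\Z[[q]].
\]

A quasimodular form on $\Gamma_1(N)$ is uniquely a sum of a constant, of multiples of the $D^jE_2$, and of derivatives $D^jf_{j,k}$ of modular forms $f_{j,k}$ of weight $k\geq1$, where $j\geq0$. We call it \emph{admissible} if the weight one forms $f_{j,1}$ lie in the Eisenstein subspace. All modular forms of weight at least $2$ are admissible, and so are all quasimodular forms on $\Gamma_0(N)$.

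\begin{mainthm}\label{main:two}
Every admissible quasimodular form $f$ on $\Gamma_1(N)$ with integer coefficients lies in $\cL_2(N')$ for some $N'$. That is,
\[
  f=c+[\psi_0]+\sum_{i=1}^n[\psi_i]\,[\psi_i']
\]
with $c\in\Z$ and integer-valued quasi-polynomials $\psi_i,\psi_i'$.
\end{mainthm}

Admissibility is also necessary (Remark~\ref{rem:weightone}). Applied to $(f-f')/m$, the theorem shows that every congruence between admissible forms, of equal or different weights, is explained by an identity which is quadratic in divisor sums.

The proof reduces to weight $2$ by $p$-adic approximation. There we use the generating series of the intersection numbers of a modular symbol with the Hecke translates of a cycle. Such series go back to Kudla--Millson \cite{KuM} and Merel \cite{Me}, and the connection between Manin symbols and products of Eisenstein series is due to Borisov--Gunnells \cite{BG1}. The point is to obtain \emph{all} $p$-integral forms in this way. We do so by showing that a $p$-integral form becomes a N\'eron differential on the generalized Jacobian once the level is raised by a large power of $p$ (Proposition~\ref{prop:neron}). At a fixed level, these two integral structures on cusp forms were compared in \cite{Ed,CNS}.

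Our second result removes the auxiliary level when $N=1$. Write $\cL_r=\cL_r(1)$. This subgroup of $\Mz$ is spanned by the products of at most $r$ of the series
\[
  K_{a,b}:=\Bigl[\binom ma\binom db\Bigr]\qquad(a,b\geq0).
\]

\begin{mainthm}\label{main:six}
\begin{enumerate}[(i)]
\item One has $\Mz=\cL_6$.
\item For every integer $n\geq1$ one has $\Mz=\cL_2+n\Mz$.
\item One has $\Mz\neq\cL_2$. For example, $\Delta\cdot\bigl(\frac{E_{10}-1}{11}\bigr)^{13}\notin\cL_2$.
\end{enumerate}
\end{mainthm}

Thus the least $r$ with $\cL_r=\Mz$ satisfies $3\leq r\leq6$. We do not determine it. Part (iii) also shows that one cannot always take $N'=N$ in Main Theorem~\ref{main:two}. To prove (i), we extend an integral linear form on $\cL_6$ by $p$-adic continuity to brackets of period $p^s$, and use division polynomials to show that the extension respects all quadratic relations among them.

For a partition $\lambda$, the Schur MacMahon series $g(\lambda)$ of \cite{BY} is the Schur function $s_\lambda$ evaluated at the series $q^m/(1-q^m)^2$, $m\geq1$. The $\Z$-span of all $g(\lambda)$ is the ring $\Z[A_1,A_2,\dots]$. Main Theorem~\ref{main:six} implies the conjecture mentioned above.

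\begin{mainthm}\label{main:macmahon}
One has $\Mz=\sum_\lambda\Z\,g(\lambda)$. For no $w$ do the partitions with at most $w$ columns suffice.
\end{mainthm}

The second statement contrasts with the basis theorem of \cite{BY}, by which three columns suffice over $\Q$. It means that the degree bound in Main Theorem~\ref{main:six} has no analogue for the generators $A_r$.

Section~\ref{sec:brackets} collects the properties of brackets and computes the intersection numbers. Section~\ref{sec:neron} deals with N\'eron differentials and proves Main Theorem~\ref{main:two}. Section~\ref{sec:levelone} treats level one and proves Main Theorems~\ref{main:six} and~\ref{main:macmahon}. Throughout, $p$ is an arbitrary prime, and the subscripts $(p)$, $\Q$ and $\CC$ denote spans over $\Zp$, $\Q$ and $\CC$. We write $a_n(f)$ for the coefficient of $q^n$ in $f$, and $\one(P)$ for the truth value of a statement $P$.

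\section{Brackets and intersection numbers}\label{sec:brackets}

\subsection{Brackets and Eisenstein series}\label{subsec:eisenstein}
Since $D[\psi]=[md\,\psi]$, each $\cL_r(N)$ is stable under $D$. If $\psi$ is periodic, then $[d^{k-1}\psi]$ and $[m^{k-1}\psi]$ are, up to constants, Eisenstein series of weight $k$, where $E_2$ is included \cite{He}. Hence $\cL_1(N)_\CC$ is spanned by $1$ and by derivatives of Eisenstein series. Conversely, it contains the series $\sum\chi_1(m)\chi_2(d)d^{k-1}q^{tmd}$ which span the Eisenstein series on $\Gamma_1(N)$ modulo constants.

In particular $\cL_r\subseteq\Mz$. The space $\M$ is spanned by the derivatives of $E_2$ and of modular forms, so the theorem of Rankin and Kohnen--Zagier gives
\begin{equation}\label{eq:rational}
  (\cL_2)_\Q=\M .
\end{equation}

We need weight one more precisely. If $\psi:\Z^2\to\Q$ is periodic with period $N$, then by Hecke \cite{He} there is a unique $c(\psi)\in\Q$ such that
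\[
  c(\psi)+[\psi]\in M_1\bigl(\Gamma_1(N^2)\bigr).
\]
For $\psi=\one(d\equiv b\bmod N)$ with $0<b<N$ one has $c(\psi)=\frac12-\frac bN$. The next lemma is a variant of the familiar use of Eisenstein series congruent to $1$, as in \cite{Se}.

\begin{lem}\label{lem:weightone}
Let $x\in\cL_1(N)_{(p)}$ and $r\geq0$. For all large $t$ there is a modular form $x'$ of weight one on $\Gamma_1(N^2p^{2t})$ with $x-x'\in p^r\cL_1(Np^t)_{(p)}$.
\end{lem}

\begin{proof}
Write $x=c+[\psi]$, where $c$ and the values of $\psi$ lie in $\Zp$. The polynomials defining $\psi$ have a common denominator. Hence $\psi$ is periodic modulo $p^r$, with period $Np^b$ for some $b$. Choose $\psi_0:\Z^2\to\Z$ of period $Np^b$ with $\psi_0\equiv\psi\pmod{p^r}$. For $t\geq\max(b,2)$ put
\[
  \psi_1=p^t\bigl(c-c(\psi_0)\bigr)\bigl(\one(d\equiv1\bmod p^t)-\one(d\equiv2\bmod p^t)\bigr).
\]
Then $c(\psi_0+\psi_1)=c$, so $x'=c+[\psi_0+\psi_1]$ is modular of weight one. If $t$ is large, $\psi_1$ takes values in $p^r\Zp$.
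\end{proof}

\subsection{Intersection numbers}\label{subsec:intersection}
Let $M\geq5$, $\Gamma=\Gamma_1(M)$ and $Y=\Gamma\backslash\mathbb H$. Every class in $H_1(Y,\Z)$ is the image of a path $\{z,\gamma z\}$ with $\gamma\in\Gamma$, where $z\in\mathbb H$ is arbitrary. We denote this class by $\gamma$. Let $\Sigma$ be the set of integer matrices with first column congruent to $\binom10$ modulo $M$, and let $\Sigma_n$ be its subset of determinant $n$. The Hecke operators act on homology by
\[
  T_n\gamma=\sum_{A\in\Gamma\backslash\Sigma_n}\{Az,A\gamma z\}\qquad(n\geq1).
\]

\begin{prop}\label{prop:intersection}
For $\gamma\in H_1(Y,\Z)$ and $\kappa\in H^1(Y,\Z)$ one has $\sum_{n\geq1}\kappa(T_n\gamma)\,q^n\in\cL_2(M)$.
\end{prop}

\begin{proof}
By Poincar\'e duality $H^1(Y,\Z)$ is the homology of the compactified curve relative to its cusps. By Manin \cite{Ma}, the latter is generated by the images of the geodesics $\{g0,g\infty\}$ with $g\in\SL_2(\Z)$. So we may assume that $\kappa$ is the intersection number with one of them. Put $\epsilon(z)=\one(\operatorname{Re}z>0)$ and $\Phi(A)=\one(gA\in\Sigma)$. Since $\Gamma$ acts freely on $\mathbb H$, unfolding gives, for a suitable orientation,
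\begin{equation}\label{eq:unfold}
  \kappa(T_n\gamma)=\sum_{\det A=n}\Phi(A)\bigl(\epsilon(A\gamma z)-\epsilon(Az)\bigr).
\end{equation}
Here $A=\sm abcd$ runs over the integer matrices, only finitely many terms are nonzero, and $z$ is any point such that no $Az$ lies on the imaginary axis.

Take $z=\frac1{2n}+2ni$. If $ac\neq0$, then $|Az-\frac ac|<\frac1{|c|}$, so $\operatorname{Re}Az$ has the sign of $ac$. If $ac=0$, then $\operatorname{Re}Az\neq0$, and it has the sign of $bd$ when $bd\neq0$. Define $e(A)=1$ if the first nonzero term of the sequence
\[
  ac,\quad bd,\quad a+b
\]
is positive, and $e(A)=0$ otherwise. Then $e(A)=\epsilon(Az)$, except possibly for the finitely many diagonal and antidiagonal matrices of determinant $n$. Since $\Phi(A\gamma)=\Phi(A)$, changing finitely many of the values $\epsilon(Az)$ does not alter \eqref{eq:unfold}. Our series is therefore
\[
  \Theta(\Phi,\gamma):=\sum_{\det A>0}\Phi(A)\bigl(e(A\gamma)-e(A)\bigr)\,q^{\det A}.
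\]

We show that $\Theta(\Phi,\gamma)\in\cL_2(M)$ for every $\gamma\in\SL_2(\Z)$ and every integer-valued $\Phi$ of period $M$. One has
\[
  \Theta(\Phi,\gamma_1\gamma_2)=\Theta(\Phi,\gamma_1)+\Theta\bigl(\Phi(\,\cdot\,\gamma_1^{-1}),\gamma_2\bigr),
\]
so it is enough to treat $T=\sm1101$ and $S=\sm0{-1}10$.

For $\gamma=T$ only the matrices with $ac=0$ contribute. If $c=0$, then $e(A)=\one(b\geq0)$ for $d>0$ and $e(A)=1-\one(b\geq0)$ for $d<0$. These matrices contribute $[\psi]$, where
\[
  \psi(a,d)=\sum_{b\in\Z}\Phi\sm ab0d\bigl(\one(a+b\geq0)-\one(b\geq0)\bigr).
\]
This is an integer-valued quasi-polynomial of period $M$, because it is periodic in $d$ and $\psi(a+M,d)-\psi(a,d)$ is periodic in both variables. If $a=0$, then $e(A)=\one(d\geq0)$ for $b>0$ and $e(A)=1-\one(d\geq0)$ for $b<0$. In the same way, these matrices contribute a bracket in the variables $(b,-c)$.

For $\gamma=S$ we have $AS=\sm b{-a}d{-c}$. Hence $e(AS)-e(A)$ equals $\sgn(a)\sgn(b)$ if $ad>0>bc$, it equals $-\sgn(a)$ if $A$ is diagonal, and it vanishes otherwise. The diagonal matrices contribute a bracket. For the remaining ones, write $\Phi$ as a sum of functions $\psi(a,d)\psi'(b,-c)$ with $\psi,\psi'$ integer-valued of period $M$. Each of these contributes exactly $[\psi][\psi']$.
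\end{proof}

\section{N\'eron differentials and the two-factor theorem}\label{sec:neron}

\subsection{Integral models}\label{subsec:models}
Let $M=M_0p^s$ with $p\nmid M_0$ and $p^s\geq5$. Let $X_M$ be the model over $\Q$ of the complete modular curve for $\Gamma_1(M)$ which classifies embeddings $\mu_M\hookrightarrow E$, and let $C$ be its reduced divisor of cusps. The map $f\mapsto\omega_f=f\,\frac{dq}q$ identifies the forms in $M_2(\Gamma_1(M))$ that have rational coefficients with $H^0(X_M,\Omega^1(C))$. We call $f$ \emph{$p$-integral} if $f\in\Zp[[q]]$.

Let $\cX_M$ be the normalization in $X_M$ of the projective $j$-line over $\Zp$, and let $\cC$ be the closure of $C$. We use the following standard facts.
\begin{enumerate}[(G1)]
\item The moduli problem of embeddings of $\mu_M$ defines an open subscheme $\cU_M$ of $\cX_M$, which is smooth over $\Zp$ with geometrically irreducible fibres. It contains the closures of the cusps $a/c$ with $p^s\mid c$. Its special fibre is the Igusa curve $I_M$ with the supersingular points removed. See \cite[\S9.3]{DI} and \cite[Ch.~12]{KM}.
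\item If $M_0\geq5$, then $\cX_M$ is regular. Its completion along $\cC$ is a disjoint union of formal spectra of rings $\Zp[\mu_e][[t]]$, where $t^w$ is a root of unity times the Tate parameter and $w$ is the width of the cusp. This follows from \cite[Thm.~5.1.1 and Ch.~10]{KM}, since $E\mapsto E/\mu_M$ identifies $\cX_M$ with the model of $X_1(M)$ studied there.
\item If $M_0\geq5$, then $I_{Mp}\to I_M$ has degree $p$. It is \'etale away from the supersingular points and totally ramified at them, with different exponent $p^{2s}(p-1)$. See \cite[\S12.9]{KM}.
\end{enumerate}
By (G1), $f$ is $p$-integral if and only if $\omega_f$ extends to a section of $\Omega^1(\cC)$ over $\cU_M$. In that case $f|\gamma$ has coefficients integral over $\Zp$ for every $\gamma\in\Gamma_0(p^s)$.

Let $J_M$ be the generalized Jacobian of $X_M$ with modulus $C$. It is a semi-abelian variety over $\Q$ with cotangent space $H^0(X_M,\Omega^1(C))$ and with first homology group $H_1(Y,\Z)$. Let $\mathcal J_M$ be its N\'eron model over $\Zp$, which is locally of finite type. We say that $f$ is \emph{N\'eron at level $M$} if $\omega_f$ extends to an invariant differential on $\mathcal J_M$. By the N\'eron mapping property, this condition is preserved by pullback along any homomorphism over $\Q$ between such Jacobians. In particular it persists when $M$ is replaced by a multiple.

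\begin{lem}\label{lem:neron}
\begin{enumerate}[(i)]
\item If $f$ is N\'eron at level $M$, then $f$ is $p$-integral.
\item Let $M_0\geq5$, and let $\omega_\cX$ be the relative dualizing sheaf of $\cX=\cX_M$. If $\omega_f\in H^0(\cX,\omega_\cX(\cC))$, then $f$ is N\'eron at level $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The scheme $(\cU_M\setminus\cC)^2$ is smooth over $\Zp$, so $(x,y)\mapsto(x)-(y)$ extends to a morphism from it to $\mathcal J_M$. The invariant differential pulls back to $\mathrm{pr}_1^*\omega_f-\mathrm{pr}_2^*\omega_f$. Hence $\omega_f$ has no pole along the special fibre of $\cU_M$.

(ii) The schemes $\cX$ and $\cC$ are regular, and the special fibre has a component of multiplicity one. Under these conditions the identity component of $\mathcal J_M$ is the identity component of the Picard scheme of line bundles on $\cX$ trivialized along $\cC$. This is the extension by Jordan--Ribet--Scholl \cite[\S1]{JRS} of Raynaud's theorem \cite{Ray}. Its Lie algebra is $H^1(\cX,\cO(-\cC))$, whose dual is $H^0(\cX,\omega_\cX(\cC))$.
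\end{proof}

\subsection{Raising the level}\label{subsec:raising}

\begin{prop}\label{prop:neron}
Every $p$-integral form $f\in M_2(\Gamma_1(N))$ is N\'eron at level $Np^s$ for all large $s$.
\end{prop}

\begin{proof}
We may assume that $N=M_0p^n$ with $p\nmid M_0$ and $p^n\geq5$.

Suppose first that $M_0\geq5$. Choose $b$ such that $p^bf|\gamma$ has coefficients integral over $\Zp$ for all $\gamma\in\SL_2(\Z)$. Let $M=M_0p^s$ with $s\geq n+b$. The cusp $\gamma\infty=a/c$ of $X_M$ has width $w=M/\gcd(M,c)$, and the expansion of $\omega_f$ there is
\[
  w\,(f|\gamma)\,\frac{dt}{t}.
\]
If $p^n\mid c$, then $f|\gamma$ is integral, by (G1) at level $N$. Otherwise $p^b\mid w$. In both cases the expansion is integral. By (G2), $\omega_f$ is a section of $\omega_\cX(\cC)$ in a neighbourhood of $\cC$. Every component of the special fibre surjects onto the $j$-line and therefore meets $\cC$. As $\cX$ is regular, $\omega_f$ is a global section, and Lemma~\ref{lem:neron}(ii) applies.

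For general $M_0$, choose a prime $\ell\geq5$ not dividing $N$. For $M=M_0p^s$ consider the covering $X_{\ell M}\to X_M$, which has degree $\ell^2-1$. Its trace map $\Tr$ on weight $2$ forms is compatible with increasing $s$. It is the pullback along the homomorphism $J_M\to J_{\ell M}$ given by pulling back divisors, so it preserves N\'eron forms. By the first case, it suffices to write $f=\Tr f'$ with $f'$ a $p$-integral form of level $\ell M_0p^s$ for some $s$.

It is enough to solve $f\equiv\Tr f'\pmod p$. Indeed, we can then apply the same statement to $(f-\Tr f')/p$ and so on, and obtain a solution modulo any power of $p$. Since $(\ell^2-1)h=\Tr h$ for every form $h$ of level $M$, this gives an exact solution.

The map $\cU_{\ell N}\to\cU_N$ is finite, \'etale away from the cusps, and tamely ramified along them. Its trace on the sheaves $\Omega^1(\cC)$ is therefore surjective. The special fibres are affine, so the reduction of $\omega_f$ is the trace of a differential $\eta$ on $I_{\ell N}$ which has at most simple poles at the cusps and no other poles outside the supersingular points. Let $o_s$ be the order of $\eta$ at a supersingular point of $I_{\ell M_0p^s}$. By (G3),
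\[
  \frac{o_{s+1}}{p^{s+1}}=\frac{o_s}{p^s}+p^{s-1}(p-1).
\]
Thus, for large $s$, the differential $\eta$ is regular at all supersingular points of $I=I_{\ell M_0p^s}$.

Put $\cX=\cX_{\ell M_0p^s}$ and let $\overline\cX$ be its special fibre. The curve $I$ is the normalization of a component of multiplicity one. By duality for the finite map $I\to\overline\cX$, the differential $\eta$ defines a section of $\omega_{\overline\cX}(\cC)$. We have $H^0(\overline\cX,\cO)=\FF_p$ by \cite[7.2.1]{Ray}. Hence $H^0(\overline\cX,\cO(-\cC))=0$, and dually $H^1(\overline\cX,\omega_{\overline\cX}(\cC))=0$. So our section lifts to some $\omega_{f'}\in H^0(\cX,\omega_\cX(\cC))$. The form $f'$ is $p$-integral, and $\Tr f'\equiv f\pmod p$.
\end{proof}

\begin{thm}\label{thm:weighttwo}
Every $p$-integral form $f\in M_2(\Gamma_1(N))$ lies in $\cL_2(Np^s)_{(p)}$ for all large $s$.
\end{thm}

\begin{proof}
Choose $M=Np^s$ as in Proposition~\ref{prop:neron}, and put $H=H_1(Y,\Z)$. Let $\End(J_M)$ be the ring of endomorphisms defined over $\Q$. It is a subgroup of $\End(H)$. An endomorphism which is divisible by $m$ in $\End(H)$ kills $J_M[m]$, and so is divisible by $m$ in $\End(J_M)$. Therefore $\End(J_M)$ is a direct summand of $\End(H)$.

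For $\alpha\in\End(J_M)$ the form $\alpha^*f$ is N\'eron, and hence $p$-integral by Lemma~\ref{lem:neron}(i). Thus $\alpha\mapsto a_1(\alpha^*f)$ is a homomorphism $\End(J_M)\to\Zp$, and it extends to $\End(H)$. The extension has the form $\alpha\mapsto\sum_ic_i\kappa_i(\alpha\gamma_i)$ with $c_i\in\Zp$, $\kappa_i\in H^1(Y,\Z)$ and $\gamma_i\in H$. All Hecke correspondences are defined over $\Q$, so
\[
  a_n(f)=a_1(T_nf)=\sum_ic_i\,\kappa_i(T_n\gamma_i)\qquad(n\geq1).
\]
Now apply Proposition~\ref{prop:intersection}, and note that $a_0(f)\in\Zp$.
\end{proof}

\subsection{The two-factor theorem}\label{subsec:two}

\begin{thm}\label{thm:saturation}
If $f\in\cL_2(N)_\Q$ has coefficients in $\Zp$, then $f\in\cL_2(N^2p^s)_{(p)}$ for all large $s$.
\end{thm}

\begin{proof}
Write $p^rf=\sum_ix_iy_i$ with $x_i,y_i\in\cL_1(N)_{(p)}$. Choose weight one forms $x_i',y_i'$ by Lemma~\ref{lem:weightone}, with a common $t$, and put $f'=p^{-r}\sum_ix_i'y_i'$. Then
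\[
  f-f'=\sum_i\Bigl(\frac{x_i-x_i'}{p^r}\,y_i+x_i'\,\frac{y_i-y_i'}{p^r}\Bigr)\in\cL_2(Np^t)_{(p)}.
\]
Hence $f'$ is a $p$-integral modular form of weight $2$ on $\Gamma_1(N^2p^{2t})$, and Theorem~\ref{thm:weighttwo} applies to it.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:two}]
Put $\cL=\bigcup_{N'}\cL_2(N')$. The space $\cL_\CC$ is stable under $D$ and contains $E_2$ and all Eisenstein series on $\Gamma_1(N)$. It contains $M_2(\Gamma_1(N))$ by Theorem~\ref{thm:weighttwo}, since that space has a basis with integer coefficients. For $k\geq3$, Borisov and Gunnells \cite[Thm.~5.10]{BG2} show that every cusp form of weight $k$ on $\Gamma_1(N)$ is, up to an Eisenstein series, a linear combination of products of two series of the form $c+[d^{j}\one(d\equiv a\bmod N)]$. Thus $\cL_\CC$ contains every admissible form.

If such a form $f$ has integer coefficients, then $f\in\cL_\Q$ by linear algebra. By Theorem~\ref{thm:saturation}, $f\in\cL_{(p)}$ for every $p$. Hence $f\in\cL$.
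\end{proof}

\begin{rem}\label{rem:weightone}
Every element of $\cL_2(N')_\CC$ is admissible. Indeed, $\cL_1(N')_\CC$ is graded by weight and stable under the derivation $\delta=\partial/\partial E_2$, so the same holds for $\cL_2(N')_\CC$. If $f$ lies in this space, applying $\delta^j$ to its part of weight $2j+1$ gives a nonzero multiple of $f_{j,1}$. The weight one part of $\cL_2(N')_\CC$ consists of Eisenstein series.
\end{rem}

\section{Level one}\label{sec:levelone}

\subsection{The Kronecker function}\label{subsec:kronecker}
Put $G_k=-\frac{B_k}{2\,k!}E_k$, $u=e^z$ and $v=e^w$. We use the theta function
\begin{equation}\label{eq:theta}
  \theta(z)=(u^{1/2}-u^{-1/2})\prod_{m\geq1}\frac{(1-uq^m)(1-u^{-1}q^m)}{(1-q^m)^2}
  =z\exp\Bigl(-\sum_{j\geq1}G_{2j}\frac{z^{2j}}j\Bigr)
\end{equation}
and the Kronecker function, whose classical expansion (see \cite{Za}) reads
\begin{equation}\label{eq:kronecker}
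  F(z,w):=\frac{\theta(z+w)}{\theta(z)\theta(w)}=1+\frac1{u-1}+\frac1{v-1}-[u^mv^d].
\end{equation}
Here $[u^mv^d]=\sum_{a,b}K_{a,b}(u-1)^a(v-1)^b$. From now on a prime on a function of $z$ denotes $d/dz$. Put
\[
  \zeta=\frac{\theta'}\theta,\qquad\wp=-\zeta'-2G_2,\qquad\text{so that}\qquad(\wp')^2=4\wp^3-120G_4\wp-280G_6 .
\]
Define $F_j$ by $F(z,w)=\sum_{j\geq0}F_j(z)w^{j-1}$. Then $F_0=1$,
\begin{equation}\label{eq:Fj}
  F_1=\zeta=\frac12+\frac1{u-1}-[u^m],\qquad F_j=\frac{B_j}{j!}-\frac{[d^{j-1}u^m]}{(j-1)!}\quad(j\geq2),
\end{equation}
and $\theta''/\theta=2F_2-2G_2$.

\subsection{Integral functionals}\label{subsec:functionals}
Call a linear map $\varphi:\M\to\Q$ \emph{integral} if $\varphi(\cL_6)\subseteq\Z$. The Fourier coefficients $a_n$ are examples. A \emph{symbol} is an element $x=(c,\psi)$ of the Banach space $\CC_p\oplus C(\Z_p^2,\CC_p)$ with the supremum norm, and we put $[x]=c+[\psi]$. By Mahler's theorem, $(1,0)$ and the $\bigl(0,\binom ma\binom db\bigr)$ form an orthonormal basis. So for integral $\varphi$ the rule
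\[
  \mu(x_1,\dots,x_6)=\varphi\bigl([x_1]\cdots[x_6]\bigr)
\]
extends from polynomial symbols to a continuous multilinear form of norm at most $1$. Omitted arguments of $\mu$ are understood to be $(1,0)$. Quasi-polynomials whose period is a power of $p$ extend continuously to $\Z_p^2$. The main step is the following.

\begin{prop}\label{prop:relations}
Let $N>1$ be a power of $p$. Let $x_i,y_i$ be finitely many symbols, each consisting of a rational number and a $\Q$-valued quasi-polynomial of period $N$. If $\sum_i[x_i][y_i]=0$, then $\sum_i\mu(x_i,y_i)=0$ for every integral $\varphi$.
\end{prop}

For the proof, put $M=N^2$. Fix a primitive $M$-th root of unity $\xi\in\CC_p$ and let $L=\Q(\xi)$. Note that $|\xi-1|_p<1$. A \emph{factor} is the sum of a rational function $r(u)\in L(u)$, its \emph{rational part}, and an $L$-linear combination of series
\[
  [m^id^ju^{am+bd}]\qquad(i,j\geq0,\ a,b\in\Z).
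\]
We regard it both as an element of $L(u)[[q]]$ and as a Laurent series in $u-1$ with coefficients in $\M\otimes L$. A factor is \emph{regular} if $r$ has no pole at $\xi$. Let $\cF_n$ be the $L$-span of the products of $n$ regular factors. By \eqref{eq:rational} we have $\M\subseteq\cF_2$.

The map $u\mapsto m^id^ju^{am+bd}$ is analytic on the disc $|u-1|_p<1$ with values in $C(\Z_p^2,\CC_p)$, and its Taylor coefficients at $u=1$ are polynomials. Thus a factor has the form $[x(u)]$ with a symbol $x(u)$ that is meromorphic on this disc. Apply $\varphi$ coefficientwise to Laurent series in $u-1$. For a product $g=[x_1(u)]\cdots[x_6(u)]$ of six factors, $\varphi(g)$ is then the Laurent expansion of the meromorphic function $\mu(x_1(u),\dots,x_6(u))$. We can therefore define
\[
  \Lambda(g):=\varphi(g)\big|_{u=\xi}\qquad(g\in\cF_6).
\]
This number depends only on the series $g$, and it can be computed from \emph{any} expression of $g$ by products of six regular factors. If $g\in\cF_5$, and $\phi$ is a factor whose rational part $r$ has at most a simple pole at $\xi$, then
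\begin{equation}\label{eq:residue}
  \Res_{u=\xi}\varphi(g\phi)\frac{du}u=\Lambda(g)\cdot\Res_{u=\xi}r(u)\frac{du}u .
\end{equation}
Finally, let $\ev(g)\in L[[q]]$ be the result of substituting $u=\xi$ in $g\in\cF_n$. This operation is multiplicative. For $\varphi=a_n$ one has $\Lambda(g)=a_n(\ev g)$.

The reason why a bounded number of factors suffices is the next lemma. Put
\[
  \cR=L[G_4,\wp,\wp'],\qquad\cA=\cR[G_2,\zeta].
\]
Both rings contain $G_6$ and are stable under $d/dz$.

\begin{lem}\label{lem:three}
One has $\cA\subseteq\cF_3$.
\end{lem}

\begin{proof}
The ring $\cR[G_2]$ is spanned over $\M\otimes L$ by $1$ and the derivatives $\zeta^{(i)}$, $i\geq1$. As polynomials in $\zeta$ with coefficients in this ring, we have
\[
  j!\,F_j=\zeta^j+(\text{degree}\leq j-2),\qquad j!\,F_{j+1}^{(i)}=\zeta^{(i)}\zeta^j+(\text{degree}\leq j-1)\quad(i\geq1).
\]
By induction on the degree, $\cA$ is spanned over $\M\otimes L$ by the $F_j^{(i)}$. These are regular factors by \eqref{eq:Fj}.
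\end{proof}

\subsection{Relations at torsion points}\label{subsec:torsion}
The ring $\cR$ is the coordinate ring of the affine space of pairs consisting of a Weierstrass cubic, possibly singular, and an affine point on it. For $n\neq0$ let
\[
  W_n=\frac{\theta(nz)}{\theta(z)^{n^2}}\in\cR
\]
be the division polynomial. It divides $W_{n'}$ whenever $n\mid n'$. On the nonsingular locus of each cubic, its zeros are simple and are the nonzero points of order dividing $n$. Hence
\[
  W:=W_M/W_{M/p}\in\cR
\]
cuts out the points of exact order $M$ on that locus. It is a polynomial in $\wp$ over $\Q[G_4,G_6]$ with constant leading coefficient.

Call an element of $\cR$ \emph{good} if it vanishes at no nonsingular point of exact order $M$ on any cubic. Products of good elements are good. The derivatives $W'$ and $W_M'$ are good. So is $W_n$ if $M\nmid n$, and so is $W_n/W$ if $M\mid n$. By \eqref{eq:Fj},
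\begin{equation}\label{eq:Z}
  Z:=\frac{W'}W=M\zeta(Mz)-\frac Mp\,\zeta\Bigl(\frac Mpz\Bigr)-\Bigl(M^2-\frac{M^2}{p^2}\Bigr)\zeta(z)
\end{equation}
is a factor, and its rational part has a simple pole at $\xi$ with residue $1$ in the sense of \eqref{eq:residue}.

\begin{lem}\label{lem:ideal}
\begin{enumerate}[(i)]
\item For $h\in\cA$ and $g\in\cF_2$ one has $\Lambda(hWg)=0$.
\item If $B\in\cA$ and $\ev B=0$, then there is a good $U$ such that $\Lambda(hUB)=0$ for all $h\in\cA$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{lem:three}, $hWg$ and $hW'g$ lie in $\cF_5$. By \eqref{eq:residue}, $\Lambda(hWg)$ is the residue of $\varphi(hWgZ)=\varphi(hW'g)$, and this function is regular at $\xi$.

(ii) Differentiating $\theta(Mz)=W_M\theta^{M^2}$ twice gives
\[
  \Xi:=W_M''+2M^2W_M'\,\zeta=W_M\Bigl(M^2\,\frac{\theta''}\theta(Mz)-\frac{(\theta^{M^2})''}{\theta^{M^2}}\Bigr).
\]
The first term in the parentheses is a regular factor by \eqref{eq:Fj}, and the second lies in $\cA$. So (i) gives $\Lambda(h\Xi)=0$ for all $h\in\cA$. Taking $\varphi=a_n$ shows that $\ev\Xi=0$. Division with remainder in $\zeta$ yields
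\[
  (W_M')^jB=Q\,\Xi+B_0\qquad\text{with }j\geq0,\ Q\in\cA,\ B_0\in\cR[G_2],
\]
and $\ev B_0=0$. It remains to show that $W$ divides $B_0$, for then $U=(W_M')^j$ will do.

Embed $L$ in $\CC$. The series $G_4$, $\ev\wp$ and $\ev\wp'$ are modular forms on $\Gamma_1(M)$ of weights $4$, $2$ and $3$. Forms of different weights are linearly independent, and $G_2$ is transcendental over the ring of modular forms. We may therefore assume that $B_0\in\cR$ is homogeneous. Then $\ev B_0=0$ says that $B_0$ vanishes at every point of exact order $M$ on every smooth cubic. Modulo $W$, write $B_0\equiv R_0(\wp)+\wp'R_1(\wp)$, where $R_0,R_1$ are polynomials over $L[G_4,G_6]$ of degree less than $\deg W$. Since $M>2$, evaluation at pairs of opposite points shows that $R_0$ and $R_1$ vanish at all roots of $W$. On a smooth cubic these roots are distinct. Hence $R_0=R_1=0$.
\end{proof}

For $0\leq a,b<N$ and $i,j\geq0$, consider the coefficient of $X^iY^j$ in the Laurent expansion of $F(Naz+X,Nbz+Y)$. We call these coefficients, together with $1$, the \emph{basic factors}. By \eqref{eq:kronecker} they are regular factors, and the symbol of the above coefficient at $u=\xi$ has the form
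\[
  \Bigl(c,\ -\frac{m^id^j}{i!\,j!}\,\xi^{N(am+bd)}\Bigr),\qquad c\in L.
\]
As $\xi^N$ has order $N$, the $L$-span of these symbols and of $(1,0)$ contains all symbols occurring in Proposition~\ref{prop:relations}.

\begin{lem}\label{lem:fractions}
For every basic factor $\phi$ there are a good $U_\phi$ and a $B_\phi\in\cA$, both independent of $\varphi$, such that
\[
  \Lambda(h\,U_\phi\,\phi\,g)=\Lambda(h\,B_\phi\,g)\qquad\text{for all }h\in\cA,\ g\in\cF_1 .
\]
\end{lem}

\begin{proof}
This is clear for $\phi=1$, so let $\phi$ belong to $a,b,i,j$. Differentiating $\theta(nz)=W_n\theta^{n^2}$ shows that $\theta^{(l)}(nz)\in\theta^{n^2}\cA$ for all $l$. By the definition of $F$,
\[
  U_1\phi\in\theta^{2Mab}\cA,
\]
where $U_1$ is a product of powers of $W_{Na}$ (if $a\neq0$) and $W_{Nb}$ (if $b\neq0$). This $U_1$ is good, which settles the case $ab=0$.

If $ab\neq0$, we cancel the power of $\theta$ by means of the factor
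\[
  \phi^*=F(-Maz,bz)=\frac{W_{b-Ma}}{W_{-Ma}W_b}\,\theta^{-2Mab}.
\]
Its rational part has a simple pole at $\xi$ with residue $-1/(Ma)$. The element $U_2=U_1W_bW_{-Ma}/W$ is good, and $B:=U_2W\phi\phi^*$ lies in $\cA$. Multiplying by $hgZ$ gives
\[
  (hU_2W'\phi g)\,\phi^*=(hBg)\,Z.
\]
Both expressions in parentheses lie in $\cF_5$ by Lemma~\ref{lem:three}. Apply $\varphi$ and take residues using \eqref{eq:residue}. This proves the claim with $U_\phi=U_2W'$ and $B_\phi=-MaB$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relations}]
There is an $L$-linear combination $\rho$ of products of two basic factors such that
\[
  \ev\rho=\sum_i[x_i][y_i]=0,\qquad\Lambda(\rho)=\sum_i\mu(x_i,y_i).
\]
Consider the ideal
\[
  \mathfrak a=\{h\in\cR\mid\Lambda(h_1h\rho)=0\text{ for all }h_1\in\cR\}.
\]
We have to show that $1\in\mathfrak a$. By Lemma~\ref{lem:ideal}(i), $W\in\mathfrak a$.

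Apply Lemma~\ref{lem:fractions} twice to each product in $\rho$. This gives a good $U$ and a $B\in\cA$ with $\Lambda(hU\rho)=\Lambda(hB)$ for all $h\in\cA$ and all integral functionals. The functionals $a_n$ show that $\ev B=\ev U\cdot\ev\rho=0$. By Lemma~\ref{lem:ideal}(ii), $\mathfrak a$ contains a good element.

Consequently every common zero of $\mathfrak a$ is a singular point of its cubic. The singular points are the zeros of the ideal $\mathfrak b=(\wp',\wp'')$. By the Nullstellensatz, $\mathfrak a$ contains a power of $\mathfrak b$. It thus suffices to prove that
\begin{equation}\label{eq:saturated}
  h\,\mathfrak b\subseteq\mathfrak a\quad\Longrightarrow\quad h\in\mathfrak a\qquad(h\in\cR).
\end{equation}

Suppose that $h\mathfrak b\subseteq\mathfrak a$, and put $g=h_1h\rho\in\cF_5$ with $h_1\in\cR$. Since $\wp'''=12\wp\wp'$, the ideal $\mathfrak b$ contains $\wp^{(k)}$ for all $k\geq1$. Hence $\Lambda(g\wp^{(k)})=0$ for all $k\geq1$. Now $\wp$ is a regular factor with symbol
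\[
  x_\wp(u)=\Bigl(\frac u{(u-1)^2}+\frac1{12},\ mu^m-d\Bigr).
\]
Write $g=\sum_\nu[x_{\nu,1}(u)]\cdots[x_{\nu,5}(u)]$ with regular factors, and set
\[
  H(v)=\sum_\nu\mu\bigl(x_{\nu,1}(\xi),\dots,x_{\nu,5}(\xi),x_\wp(v)\bigr).
\]
Then $H(v)-\Lambda(g)\,v/(v-1)^2$ is analytic on the disc $|v-1|_p<1$. Moreover,
\[
  \Bigl(v\frac d{dv}\Bigr)^kH\,\Big|_{v=\xi}=\Lambda\bigl(g\wp^{(k)}\bigr)=0\qquad(k\geq1).
\]
So $H$ is constant. In particular it has no pole at $v=1$, which means that $\Lambda(g)=0$. This proves \eqref{eq:saturated}.
\end{proof}

\subsection{The six-factor theorem}\label{subsec:six}
For a nonzero integer $a$, let $\langle a\rangle$ be the automorphism of $\M$ which multiplies the forms of weight $k$ by $a^k$.

\begin{proof}[Proof of Main Theorem~\ref{main:six}]
(i) The elements of weight at most $k$ in $\cL_6$ are determined by finitely many of their integer Fourier coefficients. They form a free abelian group of finite rank, which is a direct summand of the corresponding group for $k+1$. Hence $\cL_6$ has a $\Z$-basis, and by \eqref{eq:rational} this is a $\Q$-basis of $\M$. Its coordinate functionals are integral. So it is enough to show that $\varphi(f)\in\Z_p$ for every $f\in\Mz$, every integral $\varphi$ and every $p$.

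By \eqref{eq:rational}, $f=\sum_i[x_i][y_i]$ with rational polynomial symbols. By Theorem~\ref{thm:saturation} with $N=1$, we also have $f=\sum_j[\tilde x_j][\tilde y_j]$ with rational quasi-polynomial symbols of period $p^s$ and of norm at most $1$. Proposition~\ref{prop:relations}, applied to the difference, gives
\[
  \varphi(f)=\sum_i\mu(x_i,y_i)=\sum_j\mu(\tilde x_j,\tilde y_j).
\]
The right-hand side has absolute value at most $1$.

(ii) By Mahler's theorem the symbols $\tilde x_j,\tilde y_j$ are congruent modulo $p$ to integer-valued polynomial symbols. Hence $f$ is congruent modulo $p$ to an element of $\cL_2$, that is, $f\in\cL_2+p\Mz$. Induction on the number of prime factors of $n$ gives the claim.

(iii) If $\psi$ is a homogeneous polynomial of degree $k-1$, then $[\psi]$ is the sum of a constant and a form of weight $k$. Therefore, for every polynomial $\psi$ over $\Q$,
\[
  \langle11\rangle[\psi]\in11\,[\psi(11m,11d)]+\Q .
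\]
It follows that $\langle11\rangle\cL_2\subseteq\Z[[q]]+(\cL_1)_\Q$. The form $f=\Delta\bigl((E_{10}-1)/11\bigr)^{13}$ lies in $\Mz$, and
\[
  \langle11\rangle f=\frac\Delta{11}\bigl(11^{10}E_{10}-1\bigr)^{13}\in-\frac\Delta{11}+\Z[[q]].
\]
Suppose that $f\in\cL_2$. The coefficient of $q^\ell$ in an element of $(\cL_1)_\Q$ is a polynomial in the prime $\ell$. So there is $Q\in\Q[X]$ with $a_\ell(\Delta)/11-Q(\ell)\in\Z$ for all primes $\ell$. Then $a_\ell(\Delta)$ is constant modulo $11$ on the primes $\ell\equiv1\pmod{11^i}$, for some $i$. But the image of the mod $11$ Galois representation of $\Delta$ contains $\SL_2(\FF_{11})$ by \cite{SD}. As this group is perfect, the image of the restriction to $\Q(\mu_{11^i})$ contains it as well. By Chebotarev's theorem every residue occurs, a contradiction.
\end{proof}

\subsection{Schur MacMahon series}\label{subsec:macmahon}

\begin{proof}[Proof of Main Theorem~\ref{main:macmahon}]
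By \cite{BY}, the group $\sum_\lambda\Z\,g(\lambda)$ is the subring $\mathcal G=\Z[A_1,A_2,\dots]$ of $\Mz$. Put $y=u^{1/2}-u^{-1/2}$, so that $y^2=(u-1)^2/u$. The product in \eqref{eq:theta} gives
\[
  \theta(z)=y\,\Pi(u),\qquad\Pi(u)=1+\sum_{r\geq1}(-1)^rA_r\,y^{2r}\in1+(u-1)\,\mathcal G[[u-1]].
\]
By \eqref{eq:kronecker},
\[
  \sum_{a,b\geq0}K_{a,b}(u-1)^{a+1}(v-1)^{b+1}=(uv-1)\Bigl(1-\frac{\Pi(uv)}{\Pi(u)\Pi(v)}\Bigr)\in\mathcal G[[u-1,v-1]].
\]
Thus all $K_{a,b}$ lie in $\mathcal G$, and $\Mz=\cL_6\subseteq\mathcal G$.

For the second statement, consider the ring homomorphism $\chi:\M\to\Q$ given by $\chi(f)=a_0(\langle3\rangle f)$. By \eqref{eq:theta}, $\langle3\rangle\theta(z)=\theta(3z)/3$, whose constant term in $q$ is $y+y^3/3$. Hence $\chi(A_1)=-\frac13$ and $\chi(A_r)=0$ for $r\geq2$. If $\lambda$ has at most $w$ columns, the Jacobi--Trudi formula expresses $g(\lambda)$ as an integer polynomial of degree at most $w$ in the $A_r$. So $\chi(g(\lambda))\in3^{-w}\Z$, and $A_1^{w+1}$ is not an integer combination of such series.
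\end{proof}

\end{document}
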